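\documentclass[12pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakq}{\mathfrak{q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Homomorphisms between tilts of absolute integral closures}
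\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete noetherian local domain of mixed characteristic $(0,p)$, of dimension at least two and with algebraically closed residue field, and let $R^+$ be its absolute integral closure. We prove that every automorphism of $R^+/p$ lifts uniquely to $R^+$. More generally, up to a power of Frobenius, every nondegenerate homomorphism between the tilts of two such closures comes from a homomorphism between the closures themselves. We also prove that for rings of algebraic power series, the absolute integral closures in mixed and in equal characteristic have isomorphic reductions exactly in dimensions one and two.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how much of an absolute integral closure is remembered by its tilt. Fix a prime $p$. For a domain $R$, let $R^+$ be its integral closure in an algebraic closure of $\Frac R$. Let $T$ be a domain with $T=T^+$, and let $\pi\in T$ be a nonzero nonunit, where either $\pi=p$ or $T$ has characteristic $p$. The \emph{tilt} of $T$ is the inverse limit $T^\flat$ of $T/\pi$ under the Frobenius map $\varphi$. In characteristic $p$ this is the $\pi$-adic completion $\widehat T$. A compatible system of $p$-power roots of $\pi$ defines an element $\pi^\flat\in T^\flat$.

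\begin{question}\label{Q:main}
Let $R$ and $S$ be noetherian local domains of residue characteristic $p$. Does every topological isomorphism $S^{+\flat}\to R^{+\flat}$ come, up to a power of $\varphi$, from an isomorphism $S^+\to R^+$?
\end{question}

In dimension one, tilting loses a great deal of information:
\begin{itemize}
\item the rings $\ZZ_p^+$ and $\FF_p[[t]]^+$ have the same tilt, the valuation ring of $\CC_p^\flat$ (see \cite{scholze});
\item this tilt has continuous endomorphisms which are not surjective, by results of Matignon--Reversat \cite{mr} and Kedlaya--Temkin \cite{kt};
\item as a consequence, $\CC_p^\flat$ has untilts of characteristic $0$ which are not isomorphic to $\CC_p$ \cite{kt}.
\end{itemize}
Rigidity is known if one adjoins only $p$-power roots: Kedlaya \cite{kedlaya} showed that the continuous automorphisms of the completed perfection of $\FF_p[[t]]$ are generated by $\varphi$ and the automorphisms of $\FF_p[[t]]$.

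We show that for complete rings, the picture is reversed from dimension two on. For $R$ of mixed characteristic, call a homomorphism $\Phi:T^\flat\to R^{+\flat}$ \emph{nondegenerate} if $\Phi(\pi^\flat)$ and $p^\flat$ generate ideals with the same radical, and the image of $\Phi$ contains a nonunit which is a nonzerodivisor modulo $p^\flat$. If $\dim R\geq2$, every topological isomorphism is nondegenerate.

\begin{theorem}\label{T:rigid}
Let $R$ be a complete noetherian local domain of mixed characteristic $(0,p)$, of dimension at least $2$, with algebraically closed residue field $k$. Let $\Lambda$ be either $W(\Fbar)$ with $\pi=p$, or $\Fbar[[\pi]]$. Let $T=T^+$ be a domain containing $\Lambda$ in which $\pi$ is not a unit, and let $\Phi:T^\flat\to R^{+\flat}$ be a nondegenerate homomorphism. Then $T$ has characteristic $0$, and $\varphi^j\circ\Phi=\psi^\flat$ for a unique integer $j$ and a unique homomorphism $\psi:T\to R^+$.
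\end{theorem}

Here $\Phi$ need not be linear over any base, and $\psi$ takes values in $R^+$ itself, without completion. The proof exploits the fact that for $f\in T$, the elements $f-c$ have roots for uncountably many constants $c$. The Baire category theorem and the maximum principle then make many of their zero loci stable under one open subgroup of the Galois group of $R$. A computation with Witt vectors converts this into a statement about the untilt.

\begin{cor}\label{C:rigid}
Let $R$ be as in Theorem~\ref{T:rigid}, and let $S$ be a complete noetherian local domain with algebraically closed residue field of characteristic $p$.
\begin{enumerate}
\item[(a)] If $S$ has characteristic $0$, every ring isomorphism $S^+/p\to R^+/p$ lifts uniquely to an isomorphism $S^+\to R^+$.
\item[(b)] If $S$ has characteristic $p$, then $R^{+\flat}$ is not topologically isomorphic to the $t$-adic completion of $S^+$ for any nonzero nonunit $t\in S$.
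\item[(c)] A nondegenerate $k$-linear endomorphism of $R^{+\flat}$ is bijective if the image of the maximal ideal generates an ideal whose radical is maximal.
\item[(d)] Let $\tau\in R^{+\flat}$ generate an ideal with the same radical as $(p^\flat)$. Then $W(R^{+\flat})/(p-[\tau])$ is isomorphic to $\widehat{R^+}$ only if the ideal $(p-[\tau])$ is a Frobenius translate of $(p-[p^\flat])$.
\end{enumerate}
\end{cor}

Part (d) can be read on the Fargues--Fontaine curve of $C^\flat$, where $C$ is a completed algebraic closure of $W(k)[1/p]$. Each closed point of the curve gives an untilt of $R^{+\flat}$. Many of these points have residue field isomorphic to $C$, but only the distinguished point gives back $\widehat{R^+}$.

Part (b) bears on commutative algebra. Hochster and Huneke \cite{hh} proved that absolute integral closures of excellent local domains of characteristic $p$ are Cohen--Macaulay. Bhatt \cite{bhatt} proved the analogue modulo $p$ in mixed characteristic, and his acknowledgements recall the earlier hope of reducing it to \cite{hh} by tilting. For such a reduction, countable rings are of interest too, and the Baire argument does not apply to them. They turn out to behave differently. Let $R_n$ be the strict henselization of $\ZZ[x_1,\dots,x_n]$ at $(p,x_1,\dots,x_n)$, and let $S_n$ be the strict henselization of $\FF_p[t,x_1,\dots,x_n]$ at $(t,x_1,\dots,x_n)$.

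\begin{theorem}\label{T:algebraic}
The rings $R_n^+/p$ and $S_n^+/t$ are isomorphic if and only if $n\leq1$. Moreover, $\widehat{R_1^+}$ has an injective endomorphism which is not surjective.
\end{theorem}

So both one-dimensional phenomena survive on arithmetic surfaces, and completeness cannot be weakened to the henselian property in Theorem~\ref{T:rigid}. Our proof of Theorem~\ref{T:rigid} also uses the hypothesis on the residue field. It does not settle Question~\ref{Q:main} for $\ZZ_p[[x]]$, or for two rings of characteristic $p$.

Some ingredients have precedents. Heitmann \cite{heitmann} proved that $\widehat{R^+}$ is a domain, and Dine showed that this property is invariant under tilting (see \cite{di}); we recover the cases we need in Lemma~\ref{L:identity}. The ring $\widehat{R^+}$ is studied further in \cite{hm}. The positive half of Theorem~\ref{T:algebraic} uses approximation by $p$-th powers to make differentials small, as in \cite{kt} and in the constructions of finite \'etale maps by Kedlaya and Achinger (see \cite{achinger}). Its last step is an intertwining argument of the kind introduced by Elliott for $C^*$-algebras.

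\section{Untilts and their zero loci}

This section sets up the analytic tools, of which the main one is an identity theorem valid in every untilt of $R^{+\flat}$. Let $n\geq1$, and let $R$ be either $W(k)[[x_1,\dots,x_n]]$ with $k$ algebraically closed, or the subring $R_n$ of this ring for $k=\Fbar$. By the Cohen structure theorem, the first case suffices for Theorem~\ref{T:rigid}. We write $\ord$ for the order function of the maximal ideal of $R$, and we fix a prime $\ell\neq p$.

\begin{defn}
Put $G=\Aut(R^+/R)$. The \emph{level} of an open subgroup $U\subseteq G$ is the ring $R'=(R^+)^U$. It is an excellent normal henselian local domain, finite over $R$, with residue field $k$.

Put $A=R^{+\flat}$ and $\varpi=p^\flat$. Then $A$ is a perfect local $k$-algebra with residue field $k$, it is $\varpi$-adically complete, and $A/\varpi=R^+/p$. The group $G$ acts continuously and $k$-linearly on $A$. The kernel of the usual surjection $\theta:W(A)\to\widehat{R^+}$ is generated by $p-[\varpi]$.
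\end{defn}

\begin{defn}
Let $\calM$ be the compact space of multiplicative seminorms $|\cdot|_z$ on $R^+$ which are bounded by $1$ and satisfy $|p|_z=1/p$. The group $G$ acts continuously by $|r|_{z\gamma}=|\gamma r|_z$. The \emph{center} of $z$ is the prime $\{r:|r|_z<1\}$, and $\calH(z)$ is the completed residue field. Let $\partial\subset\calM$ be the set of points lying over the $p$-adic norm of $R$. We use the following standard facts.
\begin{enumerate}
\item[(M1)] If $U$ has level $R'$, the $U$-orbits are the fibers of restriction to $R'$. The field $\calH(z)$ is a completed algebraic closure of the completed residue field of $z|_{R'}$, and the stabilizer of $z$ in $U$ maps onto the corresponding Galois group.
\item[(M2)] Each prime of $R^+$ containing $p$ is the center of a point. Each other prime is contained in the kernel of a point.
\item[(M3)] An element of $R^+[1/p]$ lies in $R^+$ if and only if it is bounded by $1$ on $\partial$. (This follows from the normality of the levels.)
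\end{enumerate}
\end{defn}

\begin{defn}
Let $\tau\in A$ generate an ideal with the same radical as $(\varpi)$. By an \emph{untilt} of $A$ we mean either $B=W(A)/(p-[\tau])$ with $\pi=p$, or $B=A$ with $\pi=\tau$. In both cases $B[1/\pi]$ is a perfectoid Tate ring, and the multiplicative map $\sharp:A\to B$ induces an isomorphism $A/\tau\cong B/\pi$.

Each $z\in\calM$ defines seminorms on $A$ and $B$, which vary continuously with $z$ and satisfy $|a^\sharp|_z=|a|_z$. The completed residue fields of $R^+$, $A$ and $B$ at $z$ all have tilt $\calH(z)^\flat$, and hence the same residue field. An element of $B$ which vanishes on all of $\calM$ is zero. See \cite{scholze,kl} for these facts.
\end{defn}

The approximation lemma \cite[Lemma~2.3.1]{cs}, which goes back to \cite{scholze,kl}, states that for $b\in B$ and $\eta>0$ there is $a\in A$ with $|b-a^\sharp|\leq|p|\max(|a|,\eta)$ on $\calM$. Lift $a^{1/p^j}\bmod\varpi$ to $R^+$ for large $j$, and let $r$ be the $p^j$-th power of the lift. Then $r\in R^+$ satisfies
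\begin{equation}\label{E:approx}
\max(|b|,\eta)=\max(|r|,\eta)\quad\text{on }\calM.
\end{equation}

A valuation on a level $R'$ is \emph{divisorial} if it is discrete, is centered at the maximal ideal, and has residue field of transcendence degree $n$ over $k$. We need Izumi's theorem in the form proved by Rees \cite{rees} (see also \cite{hs}). It applies because $R'$ is excellent and analytically irreducible, and says that for any two divisorial valuations $v,w$ there is a constant $C$ with $v\leq Cw$ on $R'$.

\begin{defn}
A subset $Y\subseteq\calM$ is \emph{thick} if there is $C>0$ such that
\[
\sup_{z\in Y}|r|_z\geq p^{-C\ord(r)}\quad\text{for all nonzero } r\in R.
\]
Any set meeting $\partial$ is thick. By Izumi's theorem, so is any set containing a point which is divisorial on some level. If $R$ is complete, the set of points lying over the evaluations $x\mapsto pa$ with $a\in W(k)^n$ is thick, because $k$ is infinite.
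\end{defn}

\begin{lemma}\label{L:identity}
Let $B$ be an untilt of $A$, and let $U\subseteq G$ be an open subgroup with level $R'$.
\begin{enumerate}
\item[(a)] If $b\in B[1/\pi]$ vanishes on a thick $U$-stable subset $Y$ of $\calM$, then $b=0$.
\item[(b)] The ring $B$ is a domain.
\item[(c)] If $R$ is complete, then $(\widehat{R^+})^U=R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume $b\in B$. For $\rho\in p^{\QQ}\cap[1/p,1)$, let $|\cdot|_\rho$ be the Gauss norm of radius $\rho$ on $R$, and let $\calM_\rho$ be the set of points above it. Since $|s|_\rho\leq\rho^{\ord(s)}$, thickness gives $C_1$ such that $|s|_\rho^{C_1}\leq\sup_Y|s|$ for $s\in R$. Now let $r\in R'$, and let $s\in R$ be its norm. Then $r$ divides $s$, and $|s|_\rho$ is a product of $[R':R]$ values of $|r|$ at points of $\calM_\rho$. These points have finitely many restrictions to $R'$, all divisorial. Izumi's theorem therefore gives $C_2$ such that
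\[
\sup_{\calM_\rho}|r|^{C_2}\leq\sup_Y|r|\qquad(r\in R').
\]

This inequality extends to $r\in R^+$ with the same constant. Indeed, if $|r|\leq\eta$ on $Y$, the same holds for the conjugates of $r$ over $R'$. The $i$-th coefficient of the minimal polynomial of $r$ is then at most $\eta^i$ on $Y$, and so at most $\eta^{i/C_2}$ on $\calM_\rho$. Hence $|r|\leq\eta^{1/C_2}$ on $\calM_\rho$.

Letting $\eta\to0$ in \eqref{E:approx}, we find that $b$ vanishes on every $\calM_\rho$. The norms $|\cdot|_\rho$ converge to the $p$-adic norm as $\rho\to1$. So the closure of $\bigcup_\rho\calM_\rho$ meets $\partial$, and it contains $\partial$ because it is $G$-stable. Thus $b$ vanishes on $\partial$. By \eqref{E:approx} and (M3) it vanishes on $\calM$, so $b=0$.

For (b), suppose that $bb'=0$ and $b\neq0$. By (a), $b$ is nonzero at some point of $\partial$, and hence on the orbit of this point under some open subgroup. Then $b'$ vanishes on this orbit, so $b'=0$.

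For (c), first let $b\in\widehat{R^+}$ be fixed by $G$, and take $z\in\partial$. By (M1) and the Ax--Sen--Tate theorem \cite{ax}, $b(z)$ lies in the completion of $R_{(p)}$. Its residue lies in $\Frac(R/p)$ and is integral over the normal ring $R/p$. So there is $r\in R$ with $|b-r|\leq1/p$ at $z$, and hence on all of $\partial$. By (M3), $b-r\in p\widehat{R^+}$. Repeating the argument with $(b-r)/p$, and so on, gives $b\in R$. An element fixed by $U$ therefore satisfies a monic polynomial over $R$. This polynomial splits over $R^+$, so by (b) the element lies in $R^+$, and thus in $R'$.
\end{proof}

\section{Proofs and consequences}

Until the end of the proof of Theorem~\ref{T:rigid}, we keep its hypotheses, with $R=W(k)[[x_1,\dots,x_n]]$. Put $\tau=\Phi(\pi^\flat)$, and let $B$ be the untilt attached to $\tau$ which has the same characteristic as $T$. Then $\Phi$ induces a homomorphism $T\to B$, and we denote elements of $T$ and their images by the same letters. We identify $\Fbar\subset T^\flat$ with its image in $A$, which lies in $k$ and is fixed by $G$. Every element of $T$ has the form $(h^\sharp)^\ell$ in $B$, with $h\in A$.

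Call $f\in T$ a \emph{parameter} if $|f|=1$ on $\partial$ but not on all of $\calM$. Parameters exist: if $\Phi(a)$ is a nonunit and a nonzerodivisor modulo $\varpi$, then any lift to $T$ of $a\bmod\pi^\flat$ is one.

\begin{prop}\label{P:zeros}
Let $f$ be a parameter. There are an open subgroup $U\subseteq G$, an element $c_0\in\pi\Lambda$ and an integer $m\geq1$ such that the function $|f-c|$ on $\calM$ is $U$-invariant for every $c\in c_0+\pi^m\Lambda$.
\end{prop}

\begin{proof}
For $c\in\pi\Lambda$, choose $h_c\in A$ with $(h_c^\sharp)^\ell=f-c$. Consider the open subgroup
\[
U_c=\{\gamma\in G:\ \gamma(\tau)A=\tau A,\ \ \gamma(h_c)\in\mu_\ell\,h_c+\tau A\}.
\]
Let $H_j$ be the open subgroup fixing $\tau$ and $h_0$ modulo $\varpi^j$, and put $H=\bigcap_jH_j$. The group $H$ acts on $B$ and fixes $\Lambda$ and $f$. Since $B$ is a domain, $H$ multiplies $h_c^\sharp$ by $\ell$-th roots of unity. Hence $H\subseteq U_c$, and by compactness $H_j\subseteq U_c$ for some $j$ depending on $c$.

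By the Baire category theorem, there is $j$ such that the closure of $E=\{c:H_j\subseteq U_c\}$ contains a ball $c_0+\pi^m\Lambda$. Put $U=H_j$. Note that $|\tau|$ is $U$-invariant.

Take distinct $c,c'\in E$, and put $w_\zeta=h_c^\sharp-\zeta h_{c'}^\sharp$ for $\zeta\in\mu_\ell$. Then
\[
\prod_\zeta w_\zeta=c'-c .
\]
At a point of $\partial$, the differences between the $w_\zeta$ have absolute value $1$. So exactly one $w_\zeta$ has absolute value less than $1$ there. Its absolute value is $|c'-c|$, a fixed power of $|\tau|$, and its index $\zeta$ is the one with $|h_c-\zeta h_{c'}|<1$.

Let $\gamma\in U$, and write $\gamma h_c\equiv\alpha h_c$ and $\gamma h_{c'}\equiv\alpha'h_{c'}$ modulo $\tau$, with $\alpha,\alpha'\in\mu_\ell$. The description just given shows that
\begin{equation}\label{E:units}
|w_\zeta|_{z\gamma}=|w_{\zeta\alpha'/\alpha}|_z
\end{equation}
for $z\in\partial$. As $w_\zeta$ is a unit of $B[1/\pi]$, \eqref{E:approx} gives $r_\zeta\in R^+$ with $|r_\zeta|=|w_\zeta|$ on $\calM$, and $r_\zeta$ is a unit of $R^+[1/p]$ by (M2). By (M3), $\gamma(r_\zeta)/r_{\zeta\alpha'/\alpha}$ is a unit of $R^+$. So \eqref{E:units} holds for all $z\in\calM$. It follows that
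\[
\max(|f-c|,|f-c'|)=\max_\zeta|w_\zeta|^\ell
\]
is $U$-invariant. Now let $c$ and $c'$ tend to any given point of the ball.
\end{proof}

So far we do not know that $U$ acts on $B$. The next step supplies this.

\begin{prop}\label{P:untilt}
Let $f$ be a parameter. If $T$ has characteristic $p$, some open subgroup of $G$ fixes $\tau$. If $T$ has characteristic $0$, some open subgroup of $G$ preserves the ideal $(p-[\tau])$ and fixes $f\in B$.
\end{prop}

\begin{proof}
Take $U,c_0,m$ from Proposition~\ref{P:zeros}, and put $g=(f-c_0)/\pi^m$. For $\lambda\in\Lambda$, choose $a_\lambda\in A[1/\varpi]$ with $a_\lambda^\sharp=g-\lambda$. Let $Y_\lambda$ be the closure of the set
\[
Z_\lambda=\{z\in\calM:\ g(z)=[\alpha]+\lambda\text{ for some }\alpha\in\Fbar\},
\]
where $[\alpha]$ means $\alpha$ in characteristic $p$. Both sets are $U$-stable. We first show that, after shrinking $U$, all the $Y_\lambda$ meet a fixed finite union $\Sigma$ of thick $U$-orbits.

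By \eqref{E:approx}, there is $\xi_1\in R^+$ with $|\xi_1|<1$ exactly where $|f|<1$. It is a nonunit lying in no minimal prime over $p$, so it is part of a system of parameters $p,\xi_1,\dots,\xi_n$ of some level. Put $y_i=\xi_i/p$ for $i\geq2$. Choose $N\geq0$ with $\varpi^Na_0\in A$, choose $j$ with $p^j>N$, lift $(\varpi^Na_0)^{1/p^j}\bmod\varpi$ to $s\in R^+$, and put $y_1=s^{p^j}/p^N$. At any point with $|g|\leq1$, we have $|y_1|\leq1$, and $y_1$ and $g$ have the same residue. Shrink $U$ so that its level $(R',\frakm')$ contains $s$ and the $\xi_i$.

Let $\Sigma$ be the set of points centered at the maximal ideal at which $y_1,\dots,y_n$ are bounded by $1$ and have residues algebraically independent over $k$. The center of such a point on $R'[y_1,\dots,y_n]$ must be the ideal generated by $\frakm'$, and this prime has height one by the dimension inequality. By the Krull--Akizuki theorem, the points of $\Sigma$ have finitely many restrictions to $R'$, and these are divisorial. So $\Sigma$ is a finite union of thick $U$-orbits.

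Fix $\lambda$ and $\alpha\in\Fbar^{\,n}$. We claim that there is a point $z_\alpha$ with $g=[\alpha_1]+\lambda$ and $y_i=[\alpha_i]$ for $i\geq2$. Apply \eqref{E:approx} to $b=f-c_0-\pi^m([\alpha_1]+\lambda)$ with $\eta<1$. The resulting $r$ has $|r|<1$ exactly where $|\xi_1|<1$. By (M2), the elements
\[
p,\ r,\ \xi_2-p[\alpha_2],\ \dots,\ \xi_n-p[\alpha_n]
\]
form a system of parameters of some level. The last $n$ of them therefore lie in a prime not containing $p$, and vanish at a common point by (M2). At that point $|b|\leq\eta$. Letting $\eta\to0$ and using compactness proves the claim.

The closures of the sets $\{z_\alpha:F(\alpha)\neq0\}$, for nonzero $F\in k[X_1,\dots,X_n]$, have the finite intersection property. At a point common to all of them, the residues of the $y_i$ are algebraically independent and $|\xi_i|<1$ for all $i$. Such a point lies in $Y_\lambda\cap\Sigma$, as desired.

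Suppose that $T$ has characteristic $p$. For $\gamma\in U$, the elements $g-\lambda$ and $\gamma(g-\lambda)$ agree on $Z_\lambda$, because each locus $\{g-\lambda=\alpha\}$ is $U$-stable. They then agree on $Y_\lambda$, so they are equal by Lemma~\ref{L:identity}(a). Taking $\lambda=0$ and $\lambda=\pi$ shows that $\gamma\tau=\tau$.

Suppose now that $T$ has characteristic $0$. Let $\epsilon\in A$ be the image of a compatible system $(1,\zeta_p,\zeta_{p^2},\dots)$ of primitive roots of unity in $T$. Since $\Sigma$ has finitely many orbits, there are distinct $\beta_1,\beta_2\in\Fbar$ for which
\[
Y=Y_{[\beta_1]}\cap Y_{[\beta_2]}\cap\Sigma
\]
is nonempty. This set is thick and $U$-stable. Fix $\gamma\in U$.

At a point $z\in Z_\lambda$, the element $a_\lambda^\sharp$ has the same value $[\alpha]$ as at $z\gamma$. So there are $u,v\in\ZZ_p$ such that both $(a_\lambda\epsilon^u)(z)$ and $(\gamma(a_\lambda\epsilon^v))(z)$ equal $\alpha$. In particular,
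\begin{equation}\label{E:closed}
(a_\lambda\epsilon^u)(z)=(\gamma(a_\lambda\epsilon^v))(z).
\end{equation}
As $\ZZ_p^2$ is compact, the existence of $u,v$ satisfying \eqref{E:closed} is a closed condition on $z$. It therefore holds on $Y_\lambda$.

Let $z\in Y$. Let $\calO$ be the valuation ring of $\calH(z)^\flat$, with residue field $\kappa$, and let $t_i\in\calO$ be the common value in \eqref{E:closed} for $\lambda=[\beta_i]$. Modulo $p-[\tau(z)]$, the element $[t_i]+[\beta_i]$ of $W(\calO)$ equals $g(z)$. Modulo $p-[(\gamma\tau)(z)]$, it corresponds to $g(z\gamma)$. Neither value depends on $i$. Hence
\[
d=[t_1]+[\beta_1]-[t_2]-[\beta_2]
\]
is divisible by both $p-[\tau(z)]$ and $p-[(\gamma\tau)(z)]$.

We compute the image of $d$ in $W(\kappa)$. The residue of $t_i$ is $\bar g-\beta_i$, where $\bar g$ is the residue of $g$ and is transcendental over $k$. In $W(\kappa)$ we have
\[
[X]+[X']\equiv[X+X']-p\,[Q(X,X')^{1/p}]\pmod{p^2},\qquad
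Q=\frac{(X+X')^p-X^p-X'^p}{p}.
\]
Now $Q(\bar g-\beta_1,\beta_1)-Q(\bar g-\beta_2,\beta_2)$ is a polynomial in $\bar g$ with leading term $(\beta_1-\beta_2)\bar g^{\,p-1}$, so it is nonzero. Thus the image of $d$ is $p$ times a unit. The two divisors of $d$ found above both have image $p$, and $W(\calO)$ is local, so both generate the ideal $(d)$.

Consequently $p-(\gamma\tau)^\sharp$ vanishes at $z$. It also follows that $(\gamma\epsilon^v)^\sharp(z)=1$ for $v\in\ZZ_p$, so by \eqref{E:closed} the element $(\gamma a_{[\beta_1]})^\sharp-a_{[\beta_1]}^\sharp$ vanishes at $z$. This holds for all $z\in Y$, so both elements are zero by Lemma~\ref{L:identity}(a). The first vanishing, for all $\gamma\in U$, shows that $U$ preserves $(p-[\tau])$. The second shows that $U$ fixes $g$, and hence $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Choose a parameter $f$, and take $U$ as in Proposition~\ref{P:untilt}, with level $R'$. Suppose that $T$ has characteristic $p$. By Lemma~\ref{L:identity}(c), the nonzero nonunit $\theta([\tau])$ and its roots $\theta([\tau^{1/p^j}])$ all lie in the noetherian local domain $R'$. This is impossible, so $T$ has characteristic $0$.

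Let $\epsilon$ be as in the previous proof. Since $U$ acts on the domain $B$, it acts on $\epsilon$ through a continuous character $\chi:U\to\ZZ_p^\times$. Put $e=\theta([\epsilon])$, so that $\gamma e=e^{\chi(\gamma)}$. As $\epsilon-1$ is topologically nilpotent, we can choose $N$ with $e^{p^N}\equiv1\pmod{p^2}$.

Let $z$ lie over an evaluation $x\mapsto pa$ with $a\in W(k)^n$. The residue field $K$ of $z|_{R'}$ is finite over $W(k)[1/p]$. Since $\epsilon(z)\neq1$, the restriction of $\chi$ to the stabilizer of $z$ factors through the absolute Galois group of $K$. Its image is infinite. Otherwise $(\epsilon-1)(z)$ would be fixed by an open subgroup, and by Ax--Sen--Tate a finite extension of $K$ would contain all $p$-power roots of a nonzero element of absolute value less than $1$.

Tate's theorem \cite[\S3.3, Theorem~2]{tate} states that a character of the Galois group of $K$ with values in $\ZZ_p^\times$ and infinite image on inertia has no nonzero eigenvector in $\widehat{\overline K}$. Here inertia is the whole group. Hence $\log e(z)=0$, and so $e^{p^N}(z)=1$. These points $z$ form a thick $G$-stable set, so $e^{p^N}=1$ by Lemma~\ref{L:identity}(a).

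As $\epsilon\neq1$, there is a least integer $j$ with $\theta([\epsilon^{p^j}])=1$. Replacing $\Phi$ by $\varphi^j\circ\Phi$, we may assume $j=0$. Then $\sum_{i=0}^{p-1}[\epsilon^{i/p}]$ lies both in $(p-[\tau])$ and, because $\widehat{R^+}$ is a domain, in $(p-[\varpi])$. Its image in $W(k)$ is $p$, so it generates both ideals. Therefore $B=\widehat{R^+}$, and $\Phi$ is the tilt of a homomorphism $\psi:T\to\widehat{R^+}$.

By Proposition~\ref{P:untilt} and Lemma~\ref{L:identity}(c), $\psi$ maps every parameter into $R^+$. For any $b\in T$, both $f$ and $f+pb$ are parameters. So $p\psi(b)\in R^+\cap p\widehat{R^+}=pR^+$, and $\psi(b)\in R^+$.

For uniqueness, $j$ is determined by the condition $|\psi^\flat(p^\flat)|=1/p$, and $\psi$ is determined by $\psi^\flat$ because $\widehat T$ is a quotient of $W(T^\flat)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rigid}]
In (a), the isomorphism forces $\dim S=\dim R$ and induces an isomorphism of tilts which respects the ideals $(p^\flat)$. Theorem~\ref{T:rigid} applies to it and to its inverse, with $j=0$, and the two lifts are mutually inverse by uniqueness. Part (b) is the case $T=S^+$, $\pi=t$.

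In (c), write the endomorphism as $\varphi^{-j}\circ\psi^\flat$. Then $\psi$ restricts to an automorphism of $W(k)$, and $p,\psi(x_1),\dots,\psi(x_n)$ is a system of parameters of some level $(R',\frakm')$. Since $\bigcap_N\frakm'^NR^+=0$, the restriction of $\psi$ to $R$ is given by substitution into power series. So it is injective, and $R'$ is finite over its image. Hence $\psi$ is an automorphism of $R^+$.

In (d), an isomorphism of the two rings induces a topological automorphism $\Phi$ of $A$ such that $W(\Phi)$ carries $(p-[\varpi])$ to $(p-[\tau])$. By the theorem, $W(\varphi^j\circ\Phi)$ carries $p-[\varpi]$ to another generator of $\ker\theta$ for some $j$.
\end{proof}

We turn to algebraic power series. We will use a consequence of Zariski's main theorem: if $x_i'\in R_n^+$ and $x_i'\equiv x_i\pmod p$, then $x_i\mapsto x_i'$ defines another embedding of $R_n$ in $R_n^+$, and every level containing the $x_i'$ is finite over its image. The same holds for $S_n$, and after extending the ring of constants.

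For the next proposition, let $(D,\pi)$ be $(R_1^+,p)$ or $(S_1^+,t)$, and write $x=x_1$. Let $V\subset D$ be $R_0^+$ or $S_0^+$, and put $K=V[1/\pi]$. For $y\in D$ with $y\equiv x\pmod\pi$, let $P_y\subset D$ be the henselization of $V[y]$ at $(\frakm_V,y)$. Let $D_y$ be the ring of elements of $D$ which lie in a finite \'etale $P_y[1/\pi]$-subalgebra of $D[1/\pi]$.

\begin{prop}\label{P:etale}
There is a $V$-linear isomorphism $\widehat{D_x}\cong\widehat D$.
\end{prop}

\begin{proof}
We first show that for $g\in D$ and any $N$, there is $y\equiv x\pmod{\pi^N}$ with $g\in D_y$.

Let $X$ be the normalization of the affine $x$-line over $K$ in $K(x,g)$. The group $\Pic X$ is divisible, so there is a line bundle $\calL$ with $\calL^{\ell-1}\cong\Omega_X^{-1}$. Choose a section of $\calL^\ell$ with nonempty reduced divisor. The associated cyclic cover is smooth and connected, and its canonical bundle is trivial. Replace $X$ by this cover, and embed $\calO(X)$ in $D[1/\pi]$.

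Let $E$ be the ring generated by $P_x[1/\pi]$ and $\calO(X)$. It is finite over $P_x[1/\pi]$ and ind-\'etale over $\calO(X)$. So $E$ is normal and contains $g$, and $\Omega_{E/K}$ is free on a generator $\omega=\sum_{i\geq1}a_i\,db_i$. After scaling, $a_i,b_i\in E\cap D$. Put $a_0=x$, and choose $c\geq0$ such that all $da_i/\omega$ and $db_i/\omega$ lie in $\pi^{-c}D$.

We may assume $N>c$. Put $e=\pi^N$, and let $q>1$ be a power of $p$ whose image in $V$ is divisible by $e^2\pi^{c+1}$. Choose $s_i\in D$ with $s_i^q+es_i=a_i$. The derivative $qs_i^{q-1}+e$ lies in $e(1+\pi D)$. So $E'=E[s_0,s_1,\dots]$ is finite \'etale over $E$, and $d(s_i^q)/\omega\in e\pi D$. Put
\[
y=s_0^q+e\sum_{i\geq1}s_i^qb_i .
\]
Then $y\equiv x\pmod e$, and
\[
dy=e\omega+d(s_0^q)+e\sum_{i\geq1}b_i\,d(s_i^q)-e^2\sum_{i\geq1}s_i\,db_i
\]
lies in $e(1+\pi D)\omega$. So $dy$ generates $\Omega_{E'/K}$. The domain $E'$ is thus finite and unramified over the normal domain $P_y[1/\pi]$, hence \'etale over it, and $g\in D_y$.

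Next, let $F\subset D_x$ be finite and let $M\geq1$. We claim that some $V$-automorphism $\sigma$ of $D$ satisfies $g\in\sigma(D_x)$ and is the identity on $F$ modulo $\pi^M$. Choose a finitely presented $P_x$-algebra $E_0$ mapping to $D$, with image containing $F$, such that $E_0[1/\pi]$ is a finite \'etale subalgebra of $D[1/\pi]$. For $y$ as above, the isomorphism $P_x\to P_y$ agrees with the inclusion modulo $\pi^N$. So modulo $\pi^N$, it extends to $E_0$.

We now use Hensel's lemma in Elkik's form \cite[\S5.4]{gr}. For a finitely presented algebra which is smooth after inverting $\pi$, it corrects a $D$-valued point modulo $\pi^N$ to a true point, unchanged modulo $\pi^M$, once $N$ is large in terms of $M$ and the algebra. The bound is unaffected by base change. Hence for large $N$, the map $P_x\to P_y$ extends to a map $E_0\to D$ which agrees with the given one modulo $\pi^M$. As $D$ is an absolute integral closure of both $P_x$ and $P_y$, this map extends to an automorphism $\sigma$ of $D$. It carries $D_x$ onto $D_y$, which proves the claim.

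Finally, $D$ is countable. Enumerate $D_x=\{f_1,f_2,\dots\}$ and $D=\{g_1,g_2,\dots\}$. We construct automorphisms $\sigma_i$ of $D$ and elements $g_i'\in D_x$ such that $\sigma_i(g_i')=g_i$ and
\[
\sigma_{i+1}\equiv\sigma_i\pmod{\pi^i}\quad\text{on }\{f_1,\dots,f_i,g_1',\dots,g_i'\}.
\]
To do so, apply the claim to $\sigma_i^{-1}(g_{i+1})$ and put $\sigma_{i+1}=\sigma_i\sigma$. The $\sigma_i$ converge on $D_x$ to a homomorphism $D_x\to\widehat D$. Modulo $\pi$ it is injective, because each $\sigma_i$ is, and surjective, because it takes $g_i'$ to $g_i$. So it induces an isomorphism of the completions.
\end{proof}

With two or more variables, this flexibility is obstructed in codimension two.

\begin{prop}\label{P:codim2}
Let $n\geq2$, and let $I$ be the ideal of $\widehat{S_n^+}$ generated by $u=x_1$ and $v=x_2$. There is a finite subset $F$ of $S_n^+/t$ with the following property. If an $\Fbar$-linear automorphism $\gamma$ of $\widehat{S_n^+}$ preserves the ideal $(t)$ and fixes each element of $F$, then $\gamma(I)=I$ and $\gamma(t)\equiv t\pmod I$.
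\end{prop}

\begin{proof}
By \cite{hh}, every system of parameters of a finite extension of $S_n$ is a regular sequence on $S_n^+$. Also, if $t,a,b$ is a regular sequence in the $t$-adically complete ring $\widehat{S_n^+}$, then so is $a,b$, and hence $(a)\cap(b)=(ab)$.

Choose distinct $c_1,\dots,c_{20}\in\Fbar$ and elements $y_i$ with $y_i^\ell=u+c_iv$. Any monomial $y$ in the $y_i$ of degree at least $5\ell$ lies in $I^3$. Indeed, for a large power $q$ of $p$, the element $y^q$ is a multiple of a form in $u,v$ of degree at least $5q-20\geq4q$. This form lies in $(u^q,v^q)^3$, and we can take $q$-th roots.

Suppose that $\gamma$ fixes the $y_i$ modulo $t$. Write $a'$ for $\gamma(a)$, and put $\delta=uv'-vu'$. Then
\[
(c_i-c_j)\,\delta=(y_i'y_j)^\ell-(y_iy_j')^\ell .
\]
So for $i\neq j$, the element $\delta$ is divisible by
\[
q_{ij}=\sum_{s=0}^{\ell-1}(y_i'y_j)^s(y_iy_j')^{\ell-1-s}\equiv\ell\,(y_iy_j)^{\ell-1}\pmod t .
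\]
By the first paragraph, $\delta$ is divisible by the product $q_{1,2}\,q_{3,4}\cdots q_{19,20}$. Each term of this product has degree $10(\ell-1)\geq5\ell$ in the unprimed $y_i$. Hence $\delta\in I^3$.

Write $\delta=u\alpha-v\beta$ with $\alpha,\beta\in I^2$. Then $u(v'-\alpha)=v(u'-\beta)$, so there is $w$ with
\[
u'\equiv wu,\qquad v'\equiv wv\pmod{I^2}.
\]
The same argument applies to $\gamma^{-1}$, so $\gamma(I)=I$. Since $I/I^2$ is free on $u,v$, the element $w$ is unique modulo $I$ and is a unit modulo $I$.

Now run the argument again with $v+tu$ in place of $v$, and let $F$ consist of the classes of both sets of roots. We get $v'+t'u'\equiv w(v+tu)\pmod{I^2}$. Comparing coefficients of $u$ gives $t'\equiv t\pmod I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:algebraic}]
The case $n=0$ is the description of $\CC_p^\flat$ recalled in the introduction.

Let $n=1$. We use the notation of Proposition~\ref{P:etale}, with primes marking the rings of characteristic $p$. Let $P_\infty\subset D_x$ be obtained from $P_x$ by adjoining the $p$-power roots of $1+x$, and let $P'_\infty$ be the perfection of $P'_x$. An isomorphism $V/p\cong V'/t$ extends to $P_\infty/p\cong P'_\infty/t$, since both rings are henselizations of $(V/p)[(1+x)^{1/p^\infty}]$. So $\widehat{P_\infty}$ is perfectoid, with tilt $\widehat{P'_\infty}$.

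Finite \'etale covers of $P_\infty[1/p]$ and of $P'_\infty[1/t]$ are unchanged by completion \cite[Proposition~5.4.53]{gr}. By the almost purity theorem \cite[Theorem~7.9]{scholze}, tilting matches these covers, together with their completed rings of integral elements. Passing to the union over a universal cover identifies $D_x/p$ with the reduction modulo $t$ of the perfection of $D'_x$. The ring $D'_x$ is dense in its perfection, because the equations $s^p+t^Ns=a$ are solvable in it. So Proposition~\ref{P:etale} gives
\[
R_1^+/p\cong D_x/p\cong D'_x/t\cong S_1^+/t .
\]
The inclusion $\widehat{D_x}\subset\widehat D$ is strict, since some automorphism of $D$ fixes $D_x$ and moves $x^{1/\ell}$. Composing it with an isomorphism $\widehat D\cong\widehat{D_x}$ gives the required endomorphism of $\widehat{R_1^+}$.

Now let $n\geq2$ and $R=R_n$, and suppose that $R^+/p\cong S_n^+/t$. This identifies $A$ with $\widehat{S_n^+}$ and $(\varpi)$ with $(t)$. Take $I$ and $F$ from Proposition~\ref{P:codim2}, and choose an open subgroup $U$ whose level $R'$ contains lifts of the elements of $F$. Let $\Gamma\supseteq U$ be the group of automorphisms $\gamma$ of $R^+$ with $\gamma r\equiv r\pmod p$ for all $r\in R'$. Then $\Gamma$ preserves the zero locus $Y\subset\calM$ of $I$, and fixes $t$ modulo $I$.

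Choose $z\in Y$ lying over the Gauss norm of radius $1/p$ on $S_n/(x_1,x_2)$. It is centered at the maximal ideal, and the residue field of $\calH(z)$ has transcendence degree $n-2$ over $\Fbar$. Let $\frakq$ be the kernel of $z$ on $R'$.

Suppose that $\frakq$ has height at least $2$. Then $\dim R'/\frakq\leq n-1$, so equality holds in Abhyankar's inequality, and the completed residue field of $z|_{R'}$ is discretely valued. The stabilizer of $z$ in $U$ fixes $t(z)$. By (M1) and Ax--Sen--Tate, this discretely valued field contains the elements $\theta([t^{1/p^j}])(z)$. Their absolute values are $p^{-1/p^j}$, a contradiction.

So $\frakq$ has height at most $1$, and $R'_\frakq$ is a regular $\QQ$-algebra. After changing the $x_i$ by elements of $pR'$, and $R$ accordingly, we may assume that the $dx_i$ generate the differentials at $\frakq$. Then $R'$ is unramified over $R$ at $\frakq$. So there is a primitive element $g\in R'$, with minimal polynomial $P$ over $R$, such that $\Delta=P'(g)\notin\frakq$. Recall that $\Delta R'\subseteq R[g]$.

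For $a\in R_0^n$, the substitution $x\mapsto x+p\Delta^2a$ defines a map $R\to R'$ which agrees with the inclusion modulo $p\Delta^2$. By Hensel's lemma, it extends to a map $R[g]\to R'$ which agrees with the inclusion modulo $p\Delta$. Extend this to an automorphism $\sigma_a$ of $R^+$. For $r\in R'$,
\[
\sigma_a(\Delta)(\sigma_ar-r)=\bigl(\sigma_a(\Delta r)-\Delta r\bigr)-r(\sigma_a\Delta-\Delta)\in p\Delta R',
\]
and $\sigma_a(\Delta)/\Delta$ is a unit. Thus $\sigma_a\in\Gamma$, and $z\sigma_a\in Y$.

Put $\rho=\max(1/p,|x_1|_z,\dots,|x_n|_z)<1$, and write $|p\Delta^2|_z=\rho^C$, where $C\geq1$. For nonzero $r\in R$, let $r_i\in\calH(z)$, for $i\in\ZZ_{\geq0}^n$, be the Taylor coefficients of $r$ at $x(z)$. They are bounded by $1$. Since $R_0$ has infinite residue field,
\[
\sup_Y|r|\ \geq\ \sup_a|\sigma_ar|_z=\max_i|r_i|\rho^{C|i|}\ \geq\ \Bigl(\max_i|r_i|\rho^{|i|}\Bigr)^C=|r|_\rho^C\ \geq\ p^{-C\ord(r)} .
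\]
So $Y$ is thick. It is also $U$-stable, and Lemma~\ref{L:identity}(a) gives $I=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{achinger} P. Achinger, Wild ramification and $K(\pi,1)$ spaces, \emph{Invent. Math.} 210 (2017), 453--499.

\bibitem{ax} J. Ax, Zeros of polynomials over local fields---the Galois action, \emph{J. Algebra} 15 (1970), 417--428.

\bibitem{bhatt} B. Bhatt, Cohen--Macaulayness of absolute integral closures, arXiv:2008.08070.

\bibitem{cs} K. \v{C}esnavi\v{c}ius and P. Scholze, Purity for flat cohomology, \emph{Ann. of Math.} 199 (2024), 51--180.

\bibitem{di} D. Dine and R. Ishizuka, Tilting and untilting for ideals in perfectoid rings, arXiv:2308.09600.

\bibitem{gr} O. Gabber and L. Ramero, \emph{Almost Ring Theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem{heitmann} R. Heitmann, $\widehat{R^+}$ is surprisingly an integral domain, \emph{J. Pure Appl. Algebra} 226 (2022).

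\bibitem{hm} R. Heitmann and L. Ma, On complete integral closedness of the $p$-adic completion of absolute integral closure, arXiv:2506.19148.

\bibitem{hh} M. Hochster and C. Huneke, Infinite integral extensions and big Cohen--Macaulay algebras, \emph{Ann. of Math.} 135 (1992), 53--89.

\bibitem{hs} R. H\"ubl and I. Swanson, Discrete valuations centered on local domains, \emph{J. Pure Appl. Algebra} 161 (2001), 145--166.

\bibitem{kedlaya} K. S. Kedlaya, Automorphisms of perfect power series rings, arXiv:1602.09051.

\bibitem{kl} K. S. Kedlaya and R. Liu, Relative $p$-adic Hodge theory: foundations, \emph{Ast\'erisque} 371 (2015).

\bibitem{kt} K. S. Kedlaya and M. Temkin, Endomorphisms of power series fields and residue fields of Fargues-Fontaine curves, arXiv:1506.00742.

\bibitem{mr} M. Matignon and M. Reversat, Sous-corps ferm\'es d'un corps valu\'e, \emph{J. Algebra} 90 (1984), 491--515.

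\bibitem{rees} D. Rees, Izumi's theorem, in \emph{Commutative Algebra (Berkeley, 1987)}, Math. Sci. Res. Inst. Publ. 15, Springer, 1989, 407--416.

\bibitem{scholze} P. Scholze, Perfectoid spaces, \emph{Publ. Math. IH\'ES} 116 (2012), 245--313.

\bibitem{tate} J. Tate, $p$-divisible groups, in \emph{Proceedings of a Conference on Local Fields (Driebergen, 1966)}, Springer, 1967, 158--183.

\end{thebibliography}

\end{document}
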